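\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}
\renewcommand{\theclm}{\Alph{clm}}

\newcommand{\gL}{\gamma_L}

\newenvironment{unnumbered}[1]{\trivlist
\item [\hskip \labelsep {\bf #1}]\ignorespaces\it}{\endtrivlist}

\begin{document}

\title{Location-Domination and Maximum Cuts in Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices of a graph $G$ is locating-dominating if the sets $N(v)\cap D$, for the vertices $v$ outside $D$, are nonempty and pairwise distinct. The least size of such a set is denoted by $\gL(G)$. A graph is twin-free if no two of its vertices have the same open or the same closed neighborhood. Foucaud and Henning [Discrete Math. 339 (2016), 1221--1231] used matching theory to show that $\gL(G)\le \frac{n}{2}$ for every twin-free cubic graph $G$ on $n$ vertices. We give a self-contained proof that takes less than a page: start with a maximum cut, and move one vertex from each unlocated pair to the other side. Both sides then become locating-dominating sets, which is a stronger conclusion. A separate short argument recovers the extension of the bound to twin-free subcubic graphs without isolated vertices, due to Chakraborty, Hakanen and Lehtil\"a.
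\end{abstract}

{\small \textbf{AMS subject classification: 05C69}}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is \emph{dominating} if each vertex not in $D$ has a neighbor in $D$. It is \emph{locating-dominating} if, in addition, no two vertices outside $D$ have the same set of neighbors in $D$. This notion goes back to Slater~\cite{s2,s3}. The size of a smallest locating-dominating set is the \emph{location-domination number} $\gL(G)$.

By a theorem of Ore~\cite{ore}, half of the vertices suffice to dominate a graph with no isolated vertex. For location-domination this can fail because of \emph{twins}, that is, two vertices with equal open or equal closed neighborhoods. The following conjecture says that twins are the only obstacle. It originates with Garijo, Gonz\'alez and M\'arquez~\cite{ggm}, and was put in this form by Foucaud and Henning~\cite{fh}.

\begin{conj}[\cite{fh,ggm}]\label{conj}
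If a graph $G$ on $n$ vertices has neither twins nor isolated vertices, then $\gL(G)\le\frac{n}{2}$.
\end{conj}

The best general bound that we know of is $\lceil\frac{5n}{8}\rceil$, due to Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle~\cite{bcfjm}. Several special cases have been settled.

\begin{unnumbered}{Theorem (\cite{chl,fh,line,fhls,fmpp,ggm})}
Conjecture~\ref{conj} holds for each of the following classes.\\
\hspace*{0.1cm} {\rm (a) (\cite{ggm})} Graphs with no $4$-cycle, and graphs with independence number at least $\frac n2$.\\
\hspace*{0.1cm} {\rm (b) (\cite{fhls})} Split graphs and co-bipartite graphs.\\
\hspace*{0.1cm} {\rm (c) (\cite{line})} Line graphs.\\
\hspace*{0.1cm} {\rm (d) (\cite{fmpp})} Distance-hereditary graphs.\\
\hspace*{0.1cm} {\rm (e) (\cite{fh})} Cubic graphs.\\
\hspace*{0.1cm} {\rm (f) (\cite{chl})} Subcubic graphs.
\end{unnumbered}

Our subject is the cubic case, of which we know two earlier proofs. Foucaud and Henning~\cite{fh} choose a maximum matching and one end of each of its edges so as to minimize the number of unlocated pairs. They analyze these pairs with the Tutte--Berge formula, attach a tree of $4$-cycles to each, and make exchanges along the trees, guided by a dominating set of an auxiliary multigraph. Chakraborty, Hakanen and Lehtil\"a~\cite{chl} treat all subcubic twin-free graphs by a long case analysis of a minimal counterexample, using the result of~\cite{ggm} on graphs with no $4$-cycle. They go on to allow certain kinds of twins, which we do not consider here.

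We give a much shorter proof, which relies on no earlier result and yields more.

\begin{thm}\label{thm:main}
The vertex set of every twin-free cubic graph $G$ can be partitioned into two locating-dominating sets. In particular, $\gL(G)\le\frac n2$, where $n$ is the order of $G$.
\end{thm}

It has been asked whether every graph as in Conjecture~\ref{conj} has such a partition; see~\cite{fmpp} for this question and for classes where the answer is positive, and~\cite{bcfjm} for the version without domination. To our knowledge, the partition is new for cubic graphs.

It is folklore that both sides of a maximum cut are dominating when there is no isolated vertex, which proves Ore's theorem. We show that in a twin-free cubic graph, one round of changes makes both sides locating as well. From~\cite{fh} we keep the general plan of repairing a set whose ``bad pairs'' lie on $4$-cycles. The gain comes from starting with a cut in place of a matching.

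Section~\ref{sec:def} fixes notation, and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:sub} is a supplement, in which we combine cuts with a counting device from~\cite{bcfjm} to obtain a short proof of the subcubic case too.

\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple, and need not be connected. We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. Distinct vertices $u$ and $v$ are \emph{twins} if $N(u)=N(v)$ or $N[u]=N[v]$, and a graph without twins is \emph{twin-free}. A graph is \emph{cubic} if all degrees equal~$3$, and \emph{subcubic} if all degrees are at most~$3$. An edge \emph{leaves} a set $S$ of vertices if it has exactly one end in $S$.

A \emph{coloring} makes each vertex black or white, with no restriction. An edge is \emph{monochromatic} if its ends have the same color, and \emph{bichromatic} otherwise. A \emph{maximum cut} is a coloring with as many bichromatic edges as possible. To \emph{switch} a set $S$ is to change the color of each of its vertices. This changes the type of exactly those edges that leave $S$.

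The \emph{trace} $T(v)$ of a vertex $v$ is the set of its neighbors of the other color. If $D$ is a color class and $v\notin D$, then $N(v)\cap D=T(v)$. Hence, if all traces are nonempty and pairwise distinct, then both color classes are locating-dominating.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Two definitions and a lemma}

Given a coloring, a vertex $v$ is \emph{full} if $T(v)=N(v)$, and two distinct vertices form a \emph{bad pair} if they have the same trace. Since $u\in T(a)$ if and only if $a\in T(u)$,
\begin{equation}\label{eq:both}
\text{every trace contains both vertices of a bad pair, or neither.}
\end{equation}

\begin{lem}\label{lem:cut}
In a maximum cut of a twin-free cubic graph, the following hold.\\
\indent {\rm (a)} The monochromatic edges form a matching, so every trace has at least two elements.\\
\indent {\rm (b)} If $u$ belongs to a bad pair, then $u$ is not full, but every vertex of $T(u)$ is full.\\
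\indent {\rm (c)} The bad pairs are pairwise disjoint.
\end{lem}

\begin{proof}
At most half of the edges leaving any set $S$ are monochromatic, since otherwise switching $S$ would give a larger cut. Taking $S$ to be a single vertex gives~(a).

Let $\{u,v\}$ be a bad pair. As $u$ and $v$ are not twins, their common trace has only two elements, say $x$ and $y$, and neither $u$ nor $v$ is full. The $4$-cycle $uxvyu$ has no chord, because the ends of a chord would be twins. Thus four edges leave $S=\{u,x,v,y\}$, one at each vertex. Those at $u$ and $v$ are monochromatic, so those at $x$ and $y$ are bichromatic. Hence $x$ and $y$ are full, proving~(b). If a third vertex $z$ had trace $\{x,y\}$, then $N(x)=\{u,v,z\}=N(y)$, a contradiction. This proves~(c).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
  wh/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt},
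  bl/.style={circle,draw,fill=black,inner sep=0pt,minimum size=6pt}]
\node[wh,label=above:$u$] (u) at (-1,0) {};
\node[wh,label=above:$v$] (v) at (1,0) {};
\node[bl,label=right:$x$] (x) at (0,0.8) {};
\node[bl,label=right:$y$] (y) at (0,-0.8) {};
\node[wh] (uu) at (-2.4,0) {};
\node[wh,label=above:$v'$] (vv) at (2.4,0) {};
\node[wh] (xx) at (0,1.7) {};
\node[wh] (yy) at (0,-1.7) {};
\draw (u)--(x)--(v)--(y)--(u) (x)--(xx) (y)--(yy);
\draw[line width=2pt] (u)--(uu) (v)--(vv);
\end{tikzpicture}
\caption{A bad pair $\{u,v\}$ in a maximum cut, with monochromatic edges drawn thick. The outer vertices need not be distinct. Switching $v$ gives it the trace $\{v'\}$.}
\label{fig:bad}
\end{figure}

\subsection{Proof of the main result}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}.}]
Take a maximum cut of $G$, and let $M$ be its set of monochromatic edges. Consider the graph on $V(G)$ whose edges are the edges of $M$ and the bad pairs. By Lemma~\ref{lem:cut}(a) and~(c) it is a union of two matchings, so it is bipartite. Fix one side of a bipartition, and let $F$ consist of the vertices on that side that belong to bad pairs. Then $F$ contains exactly one vertex of each bad pair, and no edge of $M$ has both ends in $F$. By Lemma~\ref{lem:cut}(b), no bichromatic edge has both ends in $F$ either. Thus $F$ is independent in $G$.

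Switch $F$, and write $T'$ for the new traces. The symbol $T$ and the words ``full'' and ``bad'' still refer to the maximum cut. It suffices to show that the new traces are nonempty and pairwise distinct.

If $v\in F$, then the neighbors of $v$ keep their colors, so $T'(v)=\{v'\}$, where $vv'\in M$ (see Figure~\ref{fig:bad}). As $M$ is a matching, the new traces of the vertices of $F$ are distinct singletons.

If $a\notin F$, then $T'(a)\setminus F=T(a)\setminus F$. Each vertex of $F$ forms a bad pair with a vertex outside $F$, so by~\eqref{eq:both},
\begin{equation}\label{eq:recover}
T(a)\text{ is the union of }T'(a)\setminus F\text{ and the bad pairs that meet }T'(a)\setminus F.
\end{equation}
In particular, $T'(a)$ determines $T(a)$. The vertices outside $F$ have distinct old traces, because $F$ meets every bad pair. They therefore have distinct new traces.

It remains to check that $|T'(a)|\ge2$ for $a\notin F$. Suppose not. Since $|T(a)|\ge 2$, it follows from~\eqref{eq:recover} that $T(a)$ is a single bad pair $\{u,v\}$. Then $a$ is not full, although $a\in T(u)$. This contradicts Lemma~\ref{lem:cut}(b).

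Hence both new color classes are locating-dominating, and the smaller one has at most $\frac n2$ vertices.
\end{proof}

\subsection{Tightness and a remark on the construction}

As noted in~\cite{fh}, the prisms $C_3\,\Box\,K_2$ and $C_4\,\Box\,K_2$ attain the bound, while $K_4$ and $K_{3,3}$, which have twins, exceed it.

The proof of Lemma~\ref{lem:cut} uses only that the cut cannot be enlarged by switching a single vertex or the vertex set of a $4$-cycle. Any coloring reaches this state after at most $\frac{3n}{2}$ improving switches. The partition in Theorem~\ref{thm:main} can therefore be found in polynomial time.

\section{Extension to subcubic graphs}\label{sec:sub}

The bound in the next theorem is due to Chakraborty, Hakanen and Lehtil\"a~\cite{chl}. In our proof, the idea of maximizing the number of distinct traces comes from Bousquet et al.~\cite{bcfjm}, who build on~\cite{fhls,ggm}, and Claim~\ref{clm:spare} adapts their Claim~2.1. What we add is to break ties by the size of the cut, and to switch the two ends of a suitable edge.

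\begin{thm}\label{thm:sub}
Let $G$ be a twin-free subcubic graph of order $n$ with no isolated vertex. Then $\gL(G)\le\frac n2$. If $G$ has no vertex of degree~$1$, then $V(G)$ can be partitioned into two locating-dominating sets.
\end{thm}

\begin{proof}
Let $L$ be the set of vertices of degree~$1$, let $W$ be the set of their neighbors, and let $U=V(G)\setminus(L\cup W)$. Since $G$ is twin-free, $L$ and $W$ are disjoint and $|L|=|W|$. We color only $U$, so only edges inside $U$ count as monochromatic or bichromatic. The trace $T(v)$ of $v\in U$ now consists of its neighbors of the other color together with its neighbors in $W$. Statement~\eqref{eq:both} remains true. Call a set \emph{admissible} unless it is empty or consists of a single vertex of $W$.

It suffices to find a coloring whose traces are admissible and pairwise distinct. Indeed, if $A$ and $B$ are its color classes, then $W\cup A$ and $W\cup B$ are locating-dominating sets. Their sizes add up to $n$, and they partition $V(G)$ when $L=\emptyset$.

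Choose a coloring that maximizes the number $k$ of distinct admissible traces and, subject to this, the number of bichromatic edges. Call $v\in U$ \emph{spare} if $T(v)$ is not admissible or $v$ belongs to a bad pair.

\begin{clm}\label{clm:spare}
After a spare vertex $v$ is switched, the vertices of $U\setminus\{v\}$ have at least $k$ distinct admissible traces.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:spare}.}
Since $v$ is spare, we can pick $k$ vertices other than $v$ with distinct admissible traces. Either $v$ lies in no trace, or, by~\eqref{eq:both}, it lies in exactly the same traces as some other vertex of $U$. So these $k$ traces remain distinct and admissible when $v$ is deleted from them. The switch can only add $v$ to them or delete $v$ from them, and the claim follows.~$(\Box)$

\medskip
By Claim~\ref{clm:spare} and our choice of coloring, at least as many bichromatic as monochromatic edges meet each spare vertex. In particular, a spare vertex has at most one neighbor of its own color. Moreover, all traces are admissible: a vertex with an inadmissible trace would meet no bichromatic edge, hence no monochromatic edge, and would have degree at most~$1$.

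Suppose that $\{u,v\}$ is a bad pair. As $u$ and $v$ are not twins, we may assume that some vertex $w\notin\{u,v\}$ is adjacent to $v$ but not to $u$. Then $w\notin T(v)$, so $w$ has the color of $v$ and $N(v)=T(v)\cup\{w\}$.

\begin{clm}\label{clm:z}
Some vertex $z\in U\setminus\{u,v\}$ has $T(z)=\{w\}$.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:z}.}
Switching $v$ gives it the admissible trace $\{w\}\cup(N(v)\cap W)$. By Claim~\ref{clm:spare} and the maximality of $k$, some $z\ne v$ has this same trace after the switch. Since $z$ is adjacent to $w$, we have $z\ne u$. A vertex of $N(v)\cap W$ would be adjacent to $u$, $v$, $z$ and a vertex of $L$, so $N(v)\cap W=\emptyset$. Hence, before the switch, $T(z)$ is $\{w\}$ or $\{v,w\}$, and~\eqref{eq:both} excludes the latter.~$(\Box)$

\medskip
Return to the chosen coloring and switch $\{w,z\}$. The edge $vw$ becomes bichromatic. So do all edges at $z$ other than $zw$, and there is at least one of these. The only other edge that can change type is a third edge at $w$. The number of bichromatic edges therefore increases.

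Let $R=U\setminus N[w]$. Since $u\in R$, $T(u)=T(v)$ and $|N[w]\setminus\{v\}|\le3$, the vertices of $R$ had at least $k-3$ distinct traces. None of these contained $z$, and the switch can only add $z$ to them. So $R$ still has at least $k-3$ distinct admissible traces. Each of them avoids $w$ and contains both or neither of $u$ and $v$.

We find three more. As $z$ is not adjacent to $v$, the new traces of $v$ and $z$ are $N(v)$ and $N(z)$. Both contain $w$, and they differ because $G$ is twin-free. The new trace of $w$ contains $v$, but neither $u$ nor $w$. Thus the new coloring has at least $k$ distinct admissible traces and more bichromatic edges, a contradiction. Hence there is no bad pair.
\end{proof}

\section{Conclusion}

We close with two problems that the arguments above do not settle.

\medskip\noindent
\textbf{Problem~1.} Decide whether the partition in Theorem~\ref{thm:sub} always exists when vertices of degree~$1$ are allowed. The two sets that we construct in this case overlap in $W$.

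\medskip\noindent
\textbf{Problem~2.} Decide whether every twin-free $4$-regular graph has a partition into two locating-dominating sets. In a maximum cut of such a graph every trace still has at least two elements, but the monochromatic edges need not form a matching.

\end{document}
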